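\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Classification of $2\times2\times N$ positive-partial-transpose states of minimal rank with completely entangled range}
\author{Claude}
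\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Three-qubit positive-partial-transpose (PPT) entangled states of rank four have recently been classified up to SLOCC equivalence. We extend the classification to two qubits and a third party of arbitrary dimension $N$. We prove that a PPT state of local rank $N$ whose range contains no product vector has rank at least $N+2$, and that this rank occurs for every $N\geq2$. The states of rank $N+2$ are described by pairs of normal matrices with a rank-two commutator. This description needs only the PPT conditions on the two qubits, so it covers new states even for three qubits. We then determine when the third PPT condition holds. For $N\geq3$, it holds exactly when the state is SLOCC-equivalent to a real state fixed by all partial transposes. The complex type-II family of three qubits is therefore the only exception in any dimension. We give an explicit normal form and a complete SLOCC invariant, and show that the equivalence classes depend on $4N-1$ real parameters.
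\end{abstract}

\section{Introduction}

Deciding whether a mixed state is separable is a basic problem of quantum information theory. A separable state has positive partial transpose (PPT) \cite{Peres}, but the converse fails in general \cite{Horodecki}. In this paper, a state $\rho$ of three parties $A,B,C$ is called PPT if
\begin{equation}
\rho^{T_A}\geq0,\quad\rho^{T_B}\geq0,\quad\rho^{T_C}\geq0,
\end{equation}
and a PPT entangled state (PPTES) if, in addition, it is not fully separable. A subspace without nonzero fully product vectors is a completely entangled space (CES). A state whose range is a CES is entangled, and the states obtained from unextendible product bases are of this kind \cite{Bennett}. We do not normalize states. Two states $\rho,\tilde\rho$ are SLOCC-equivalent if $\tilde\rho=G^\dagger\rho G$ for an invertible $G=G_A\otimes G_B\otimes G_C$.

For three qubits, the least rank of a PPTES is four \cite{Karnas,Bennett}, and a PPT state of rank four is entangled exactly when its range is a CES \cite{ChenDjokovic}. Garberg, Irgens and Myrheim \cite{GIM} divided these states into type I and type II, with nonzero and zero Lorentz invariant respectively, and constructed families matching their numerical examples. Cheng and Chen \cite{ChengChen} classified the type-II states by one complex parameter and left type I open. Qian and Zhang \cite{QianZhang} then proved that every type-I state is SLOCC-equivalent to a real state fixed by all partial transposes. They also found complete invariants for this seven-parameter family. These two papers settle the three-qubit case.

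Much less is known when the third party has dimension $N\geq3$. Karnas and Lewenstein \cite{Karnas} showed that a PPT state supported on $\bbC^2\otimes\bbC^2\otimes\bbC^N$ and having rank $N$ is separable, and described it by two commuting normal matrices. The rank thresholds for larger systems in Ref.~\cite{QianZhang} concern states with a Toeplitz structure. To our knowledge, the least rank compatible with a completely entangled range has not been determined for $N\geq3$, nor have the states of that rank been described.

In this work we solve both problems for every $N$. Consider states on $\bbC^2\otimes\bbC^2\otimes\bbC^N$ whose range is a CES and whose reduced state $\rho_C$ has rank $N$.
\begin{enumerate}
\item[(1)] If $\rho^{T_A},\rho^{T_B}\geq0$, then $\rank\rho\geq N+2$, and the bound is attained by a PPTES for every $N\geq2$ (Theorem~\ref{th:bound}).
\item[(2)] The states attaining the bound under these two conditions correspond to pairs of normal matrices of order $N+2$ with a rank-two commutator. SLOCC equivalence becomes M\"obius transformation of each matrix (Theorem~\ref{th:two cuts}).
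\item[(3)] Such a state also satisfies $\rho^{T_C}\geq0$ if and only if it is SLOCC-equivalent to an explicit real normal form, or $N=2$ and it is SLOCC-equivalent to a type-II state of Ref.~\cite{ChengChen} with nonreal parameter (Theorem~\ref{th:main}).
\item[(4)] The real normal form gives a complete SLOCC invariant, and its classes depend on $4N-1$ real parameters (Theorem~\ref{th:classes}).
\end{enumerate}
For $N=2$, the PPTESs in (3) and (4) are those already classified in Refs.~\cite{ChengChen,QianZhang}. Our argument gives another proof of the type-I result, and we quote the type-II normal form. What is new is the case $N\geq3$, together with (2) for three qubits. Ref.~\cite{GIM} reported numerically that three-qubit states of rank four can satisfy just two of the three PPT conditions, and (2) describes all of those whose range is a CES.

Several tools come from earlier work. Normal matrices were used for low-rank PPT states in Refs.~\cite{Kraus,Karnas,Samsonowicz}. The symmetric form of a pair with a rank-two commutator reflects the identification of $SU(2)$ and $Sp(1)$ instanton data \cite{Donaldson,Choy}; we give a direct proof of the statement we need. Our normal form has the shape of the Lax matrix of the spin Calogero--Moser system \cite{Gibbons}. The value $N+2$ agrees with the rank $M+N-2$ conjectured for extreme bipartite $M\times N$ PPT states \cite{LMS} when $M=4$.

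Sec.~\ref{sec:pre} collects the linear algebra, the facts on PPT states and two examples. Sec.~\ref{sec:res} proves (1)--(4), and Sec.~\ref{sec:con} concludes. The longer proofs are in the appendices.

\section{Preliminaries}
\label{sec:pre}

This section covers linear algebra in Sec.~\ref{sec:la}, quantum information in Sec.~\ref{sec:qi}, the Lorentz invariant in Sec.~\ref{sec:lorentz} and examples in Sec.~\ref{sec:ex}. We write $\cR(\cdot)$ for the range, $\langle x,y\rangle=x^\dagger y$, and $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $\det(\xi,\eta)=\xi^T\epsilon\eta$ on $\bbC^2$.

\subsection{Linear algebra}
\label{sec:la}

\begin{definition}
\label{de:admissible}
A pair $(S,T)$ of normal operators on a Hilbert space $\cH$ of dimension $N+2$ is admissible if

(i) $[S,T]$ has rank two;

(ii) the space $X=\ker[S,T]$ satisfies $X+SX=X+TX=\cH$;

(iii) $S$ and $T$ have no common eigenvector.
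\end{definition}

We call a normal operator \emph{concyclic} if its eigenvalues lie on one circle or line. This means that all their cross-ratios are real, or equivalently that some M\"obius map without a pole on the spectrum sends the operator to a Hermitian one. We use the following result of Laffey \cite{Laffey}; see also \cite{Guralnick}.

\begin{theorem}
\label{th:Laffey}
Two complex square matrices whose commutator has rank at most one are simultaneously triangularizable. In particular, they have a common eigenvector.
\end{theorem}

A conjugation is an antilinear isometry $K$ with $K^2=I$.

\begin{lemma}
\label{le:symmetric}
Let $(S,T)$ be admissible.

(i) The only common invariant subspaces of $S$ and $T$ are $0$ and $\cH$. Hence only scalars commute with both.

(ii) There is a conjugation $K$ with $KSK=S^\dagger$ and $KTK=T^\dagger$.
\end{lemma}

The proof is in Appendix~\ref{app:symmetric}. By (ii), $S$ and $T$ are symmetric for the nondegenerate symmetric bilinear form $g(x,y)=\langle Kx,y\rangle$. Their spectral projections are Hermitian and $g$-symmetric, so they commute with $K$.

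Let $s_1,\dots,s_n$ be the distinct eigenvalues of $S$, with eigenspaces $E_i$ and spectral projections $P_i$. The form $g(x,[S,T]y)=g(Sx,Ty)-g(Tx,Sy)$ is alternating with radical $X$. It therefore equals $\det(Jx,Jy)$ for a surjection $J:\cH\to\bbC^2$ with kernel $X$. In particular,
\begin{equation}
\label{eq:blocks}
(s_i-s_j)\,g(x,Ty)=\det(Jx,Jy),\quad x\in E_i,\ y\in E_j.
\end{equation}

\begin{lemma}
\label{le:eigenspaces}
Let $(S,T)$ be admissible. Then $E_i\cap X$ has codimension one in $E_i$, and $T(E_i\cap X)\subset E_i$. Let $f_i\in E_i$ be a unit vector orthogonal to $E_i\cap X$, and let $u_i=Jf_i\neq0$. The vectors $(u_i,s_iu_i)$ span $\bbC^4$, so $n\geq4$. Moreover,
\begin{equation}
\label{eq:Cauchy}
P_iTf_j=\frac{\det(u_i,u_j)}{s_i-s_j}\,Kf_i,\quad i\neq j.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:blocks} with $i=j$, we have $\dim JE_i\leq1$. If $y\in E_i\cap X$, then $STy=TSy=s_iTy$, so $Ty\in E_i$. Thus $E_i\subset X$ would give a common eigenvector, and $\dim JE_i=1$. The condition $X+SX=\cH$ says that the map
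\[
x\mapsto(Jx,JSx)=\sum_i\langle f_i,x\rangle(u_i,s_iu_i)
\]
is onto $\bbC^4$. Finally, \eqref{eq:Cauchy} follows from \eqref{eq:blocks} and $g(x,Kf_i)=\langle f_i,x\rangle$.
\end{proof}

Let $X_0=X\cap\operatorname{span}\{f_i\}$. We identify it with $\{x\in\bbC^n:\sum_ix_iu_i=0\}$ and define alternating forms on it by
\begin{equation}
\label{eq:omega}
\omega_i(x,y)=\sum_{j\neq i}(x_iy_j-x_jy_i)\frac{\det(u_i,u_j)}{s_i-s_j}.
\end{equation}
By \eqref{eq:Cauchy},
\begin{equation}
\label{eq:intrinsic}
x_iP_iTy-y_iP_iTx=\omega_i(x,y)\,Kf_i,\quad x,y\in X_0.
\end{equation}

\begin{lemma}
\label{le:relations}
The relation $\sum_iz_i\omega_i=0$ holds if and only if $z_i=p(s_i)$ for a polynomial $p$ of degree at most two. In particular, no $\omega_i$ is zero. If $n=4$, then $\omega_i=\theta/\prod_{j\neq i}(s_i-s_j)$ for a nonzero form $\theta$ independent of $i$.
\end{lemma}

The next lemma handles spectra with only four points. The two lemmas are proved in Appendices~\ref{app:relations} and \ref{app:four}.

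\begin{lemma}
\label{le:four}
Let $(S,T)$ be admissible.

(i) If $S$ has exactly four distinct eigenvalues and $T$ is Hermitian, then $S$ is concyclic.

(ii) If $T$ has exactly four distinct eigenvalues and $S$ has a repeated eigenvalue, then $T$ is concyclic.
\end{lemma}

\subsection{Quantum information}
\label{sec:qi}

Every state can be written as $F^\dagger F$, where $F$ maps onto a Hilbert space $\cH$ whose dimension is the rank of the state. This $F$ is unique up to a unitary on $\cH$. On $\bbC^2\otimes D$ we write $F_ay=F(a\otimes y)$, and $F_0,F_1$ for $a=\ket0,\ket1$. The following facts are known \cite{Kraus,lowrank}; we prove them in the form used later.

\begin{lemma}
\label{le:qubit}
Let $\sigma=F^\dagger F$ be a state on $\bbC^2\otimes D$, with $F$ onto $\cH$.

(i) If $\sigma$ is PPT, then $\ker F_a=\ker\sigma_D$ for all but finitely many directions $a$. Hence $\rank\sigma\geq\rank\sigma_D$, and if $F_0$ is onto, then $F_1=SF_0$ for a unique operator $S$.

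(ii) Let $F_0$ be onto and $F_1=SF_0$. Then $\sigma$ is PPT if and only if $S$ is normal. In this case $\sigma$ is separable, and its partial transpose on the qubit is obtained by replacing $S$ with $S^\dagger$. The product vectors in $\cR(\sigma)$ are exactly the vectors $F^\dagger h=(1,\bar s)^T\otimes F_0^\dagger h$ with $Sh=sh$.
\end{lemma}
\begin{proof}
The partial transpose on the qubit is
\[
\sigma^\Gamma=\begin{pmatrix}F_0^\dagger F_0&F_1^\dagger F_0\\F_0^\dagger F_1&F_1^\dagger F_1\end{pmatrix}.
\]

(i) The rank of $F_a$ is maximal for all but finitely many directions. After a change of basis, let $a=\ket0$ be a direction of maximal rank, and let $F_0y=0$. Then $F_1y\in\cR(F_0)$, since otherwise $F_0+zF_1$ would have larger rank for small $z\neq0$. Positivity of $\sigma^\Gamma$ forces $\sigma^\Gamma(\ket0\otimes y)=0$, so $F_0^\dagger F_1y=0$. Thus $F_1y=0$, and $\ker F_0=\ker F_0\cap\ker F_1=\ker\sigma_D$.

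(ii) By the Schur complement, $\sigma^\Gamma\geq0$ is equivalent to $S^\dagger S-SS^\dagger\geq0$. This operator is traceless, so the condition is normality, and the formula for $\sigma^\Gamma$ follows. Since $F_0^\dagger$ is injective, $F^\dagger h=\ket0\otimes F_0^\dagger h+\ket1\otimes F_0^\dagger S^\dagger h$ is a product vector exactly when $h$ is an eigenvector. An orthonormal eigenbasis of $S$ gives a separable decomposition.
\end{proof}

\begin{definition}
Let $\mathcal P_N$ be the set of states $\rho$ on $\bbC^2\otimes\bbC^2\otimes\bbC^N$ such that $\rank\rho_C=N$, $\cR(\rho)$ is a CES, $\rho^{T_A}\geq0$ and $\rho^{T_B}\geq0$. A state in $\mathcal P_N$ is minimal if it has rank $N+2$.
\end{definition}

By Ref.~\cite{ChenDjokovic}, the minimal states in $\mathcal P_2$ with $\rho^{T_C}\geq0$ are precisely the three-qubit PPTESs of rank four.

For $\rho=\Phi^\dagger\Phi$, let $\Phi_{jk}c=\Phi(\ket j\otimes\ket k\otimes c)$. The slices for the cuts $A|BC$ and $B|AC$ are $\Phi^A_j=(\Phi_{j0},\Phi_{j1})$ and $\Phi^B_k=(\Phi_{0k},\Phi_{1k})$. Given an admissible pair and a matrix $V$ whose $N$ columns form a basis of $X$, we define
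\begin{equation}
\label{eq:state}
\rho(S,T)=\Phi^\dagger\Phi,\quad(\Phi_{00},\Phi_{01},\Phi_{10},\Phi_{11})=(V,\ TV,\ SV,\ STV).
\end{equation}
Note that $STV=TSV$. Another choice of $V$ gives an SLOCC-equivalent state.

\subsection{Lorentz invariant}
\label{sec:lorentz}

For a three-qubit state $\rho=\sum_i\xi_i\xi_i^\dagger$, the Lorentz invariant \cite{GIM,ChengChen} is
\begin{equation}
\label{eq:Lorentz}
I_\rho=\Tr(\rho^T\epsilon^{\otimes3}\rho\,\epsilon^{\otimes3})=-\sum_{i,j}|\xi_i^T\epsilon^{\otimes3}\xi_j|^2.
\end{equation}
Let $a_1,\dots,a_4$ be $(1,0)^T,(0,1)^T,(1,1)^T,(t,1)^T$, and let $\phi_{1,2}=\ket{00}\pm\ket{11}$, $\phi_{3,4}=\ket{01}\pm\ket{10}$. For $t\in\bbC\setminus\{0,1\}$, put
\begin{equation}
\rho_{\rm II}(t)=\sum_{i=1}^4w_i\,a_ia_i^\dagger\otimes\phi_i\phi_i^\dagger,\quad(w_1,w_2,w_3,w_4)=(|t^2-t|,|t-1|,|t|,1).
\end{equation}
The following theorem is due to Cheng and Chen \cite{ChengChen}.

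\begin{theorem}
\label{th:CC}
A three-qubit state is a rank-four PPTES with $I_\rho=0$ if and only if it is SLOCC-equivalent to some $\rho_{\rm II}(t)$. The states $\rho_{\rm II}(t)$ and $\rho_{\rm II}(t')$ are SLOCC-equivalent if and only if
\[
t'\in\Big\{t,\ \frac1t,\ 1-t,\ \frac1{1-t},\ 1-\frac1t,\ \frac t{t-1}\Big\}.
\]
\end{theorem}

\subsection{Example}
\label{sec:ex}

The first example will be our normal form. A Jacobi matrix is a real symmetric tridiagonal matrix with positive off-diagonal entries; any real $1\times1$ matrix counts as one.

\begin{example}
\label{ex:standard}
Take real numbers $s_1<\dots<s_n$, nonzero vectors $u_i\in\bbR^2$, and Jacobi matrices $L_i$ of orders $\mu_i$ with $\sum_i\mu_i=N+2$. Let $f_i$ be the first basis vector of the $i$th block, and put
\begin{equation}
\label{eq:standard}
S=\bigoplus_is_iI_{\mu_i},\quad T=\bigoplus_iL_i+\sum_{i\neq j}\frac{\det(u_i,u_j)}{s_i-s_j}f_if_j^T,\quad J=\sum_iu_if_i^T.
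\end{equation}
We call $(S,T)$ a standard pair if
\begin{equation}
\label{eq:rank4}
\rank\begin{pmatrix}J\\JS\end{pmatrix}=\rank\begin{pmatrix}J\\JT\end{pmatrix}=4.
\end{equation}
Every standard pair is admissible. Indeed, $[S,T]=J^T\epsilon J$ has kernel $X=\ker J$, and \eqref{eq:rank4} is condition (ii) of Definition~\ref{de:admissible}. A common eigenvector $h$ would lie in one block $i$ and be an eigenvector of $L_i$, so $f_i^Th\neq0$. Some $j$ has $\det(u_j,u_i)\neq0$, and then $f_j^TTh\neq0$, which is impossible.

For each $N\geq2$, a standard pair of order $r=N+2$ is given by
\begin{equation}
\label{eq:explicit}
S=\diag(1,2,\dots,r),\quad T_{ij}=i+j+i\,\delta_{ij},\quad u_i=(i^2,1)^T.
\end{equation}
To check \eqref{eq:rank4}, write $M_k=\sum_ii^kx_i$. The functionals $M_0,\dots,M_3$ are independent, and $X=\{M_0=M_2=0\}$. On $X$ we have $JSx=(M_3,M_1)^T$ and $JTx=(M_3+M_1\sum_ii^2,\ (r+1)M_1)^T$. Both maps are onto $\bbC^2$.
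\end{example}

\begin{example}
\label{ex:two cuts}
Let $N=2$, $p\in\bbR$, and let $z\in\bbC$ be neither real nor purely imaginary. In terms of Pauli matrices, put
\begin{equation}
S=\sigma_z\otimes I+zI\otimes\sigma_z,\quad T=z(\sigma_x+p\sigma_z)\otimes I+I\otimes\sigma_x.
\end{equation}
Both are normal with distinct eigenvalues, and $[S,T]=2iz(\sigma_y\otimes I+I\otimes\sigma_y)$ has rank two. In the eigenbasis of $\sigma_y$, the space $X$ is spanned by $\ket{+-}$ and $\ket{-+}$. The operators $S$ and $T$ map it into $X^\perp$ with determinants of moduli $|z^2-1|$ and $|z^2(1+p^2)-1|$, both nonzero. No computational basis vector is an eigenvector of $T$, so the pair is admissible. The eigenvalues $\pm1\pm z$ form a parallelogram that is not a rectangle, so $S$ is not concyclic.
\end{example}

\section{Results}
\label{sec:res}

Sec.~\ref{sec:bound} proves the rank bound and Sec.~\ref{sec:two} describes the states attaining it. Sec.~\ref{sec:three} decides which of them are PPT across the third cut, and Sec.~\ref{sec:classes} classifies these up to SLOCC equivalence.

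\subsection{The minimal rank}
\label{sec:bound}

\begin{theorem}
\label{th:bound}
Every $\rho\in\mathcal P_N$ satisfies
\begin{equation}
\rank\rho\geq\max\{\rank\rho_{AC},\rank\rho_{BC}\},\quad\min\{\rank\rho_{AC},\rank\rho_{BC}\}\geq N+2.
\end{equation}
For every $N\geq2$, some PPTES in $\mathcal P_N$ has rank $N+2$.
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{le:qubit}(i). For the second, it suffices by symmetry to treat $\rho_{BC}$. This state is PPT, so its rank is $N+k$ with $k\geq0$. Suppose that $k\leq1$.

Write $\rho_{BC}=F^\dagger F$ and $\rho=\Phi^\dagger\Phi$ with $F$ and $\Phi$ onto. For a direction $\beta$ of the qubit $B$, with orthogonal direction $\beta^\perp$, let
\[
m_\beta=\dim\ker F_{\beta^\perp},\quad C_\beta=\{c\in\bbC^N:\beta\otimes c\in\cR(\rho_{BC})\}.
\]
A vector $F^\dagger h$ has the factor $\beta$ exactly when $h\perp\cR(F_{\beta^\perp})$. Hence $\dim C_\beta=k+m_\beta$. By Lemma~\ref{le:qubit}(i), some $N\times N$ minor of $F_b$ is a nonzero binary form of degree $N$ in $b$. It vanishes to order at least $m_\beta$ at $b=\beta^\perp$, so
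\begin{equation}
\label{eq:sum}
\sum_\beta m_\beta\leq N.
\end{equation}

Let $R_\beta$ be the space of vectors $\chi$ on $AC$ with $\beta\otimes\chi\in\cR(\rho)$. It is a subspace of $\bbC^2\otimes C_\beta$ without product vectors. For $m\geq1$, every $m$-dimensional subspace of $\bbC^2\otimes\bbC^m$ contains a product vector, because some combination of its two coordinate maps to $\bbC^m$ is singular. Therefore
\begin{equation}
\label{eq:Rbeta}
\dim R_\beta\leq\max\{k+m_\beta-1,\,0\}.
\end{equation}
In particular $R_\beta=0$ whenever $m_\beta=0$. For such a $\beta$, the slice $\Phi^B_{\beta^\perp}$ is onto. Lemma~\ref{le:qubit} then shows that $\cR(\rho)$ is spanned by vectors that are product across $B|AC$. By \eqref{eq:sum} and \eqref{eq:Rbeta},
\[
N+k\leq\rank\rho\leq\sum_{\beta:\,m_\beta\geq1}(k+m_\beta-1)\leq N+k-1,
\]
a contradiction.

The bound is attained by $\rho(S,T)$ with the pair \eqref{eq:explicit}, by Theorem~\ref{th:two cuts}(i) and the converse part of Theorem~\ref{th:main} below.
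\end{proof}

The assumption on the range cannot be weakened to entanglement. The $2\times4$ PPTES of rank five in Ref.~\cite{Horodecki}, tensored with a pure qubit state, is a PPTES of rank $N+1$ with $N=4$.

\subsection{States that are PPT across two cuts}
\label{sec:two}

\begin{theorem}
\label{th:two cuts}
(i) A state is a minimal state in $\mathcal P_N$ if and only if it is SLOCC-equivalent to $\rho(S,T)$ for an admissible pair of order $N+2$.

(ii) If $(S,T)$ is admissible and $m_1,m_2$ are M\"obius maps without poles on the spectra of $S,T$ respectively, then $(m_1(S),m_2(T))$ is admissible. The states of two admissible pairs $(S,T)$ and $(\tilde S,\tilde T)$ are SLOCC-equivalent if and only if
\begin{equation}
\label{eq:equivalence}
\tilde S=Um_1(S)U^\dagger,\quad\tilde T=Um_2(T)U^\dagger
\end{equation}
for some such $m_1,m_2$ and some unitary $U$.
\end{theorem}
\begin{proof}
(i) Let $\rho=\Phi^\dagger\Phi$ be minimal. By Theorem~\ref{th:bound}, $\rho_{AC}$ and $\rho_{BC}$ have rank $N+2$. By Lemma~\ref{le:qubit}(i), we can choose the bases of the qubits so that $\Phi^A_0$ and $\Phi^B_0$ are onto. In any such bases, Lemma~\ref{le:qubit} gives normal operators $S,T$ with
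\[
\Phi_1^A=S\Phi_0^A,\quad\Phi_1^B=T\Phi_0^B.
\]
With $V=\Phi_{00}$, this means $\Phi=(V,TV,SV,STV)$ and $STV=TSV$. Since $\rho_C$ is invertible, $V$ is injective. Thus $X=\cR(V)$ has codimension two and lies in $\ker[S,T]$. Surjectivity of the two slices gives $X+TX=X+SX=\cH$.

A vector is fully product exactly when it is product across both $A|BC$ and $B|AC$. By Lemma~\ref{le:qubit}(ii), $\Phi^\dagger h$ has this property exactly when $h$ is a common eigenvector of $S$ and $T$. So there is no common eigenvector, and Theorem~\ref{th:Laffey} gives $\rank[S,T]=2$. Hence the pair is admissible, with $X=\ker[S,T]$.

Conversely, for an admissible pair both slices of \eqref{eq:state} are onto, and $\rho_C\geq V^\dagger V>0$. Lemma~\ref{le:qubit}(ii) gives the two PPT conditions and shows that the range is a CES.

(ii) Let $G=G_A\otimes G_B\otimes G_C$ be invertible, with $G_A\ket0=p\ket0+q\ket1$ and $G_A\ket1=p'\ket0+q'\ket1$. Then
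\[
(\Phi G)^A_0=(p+qS)\Phi^A_0(G_B\otimes G_C),\quad(\Phi G)^A_1=(p'+q'S)\Phi^A_0(G_B\otimes G_C).
\]
The first slice is onto exactly when $p+qS$ is invertible. In that case $(\Phi G)^A_1=m_1(S)(\Phi G)^A_0$ with $m_1(s)=(p'+q's)/(p+qs)$. The same holds for $B$. By the proof of (i), $(m_1(S),m_2(T))$ is then admissible and describes $G^\dagger\rho(S,T)G$. All allowed $m_1,m_2$ arise in this way, so \eqref{eq:equivalence} is sufficient. Conversely, if $\tilde\Phi^\dagger\tilde\Phi=G^\dagger\Phi^\dagger\Phi G$, then $\tilde\Phi=U\Phi G$ for a unitary $U$, and comparing slices gives \eqref{eq:equivalence}.
\end{proof}

By Lemma~\ref{le:symmetric}(ii), we may always take $S$ diagonal and $T=O\diag(\tau_1,\dots,\tau_{N+2})O^T$ with $O$ real orthogonal. For three qubits, the condition $\rank[S,T]\leq2$ is then the vanishing of the Pfaffian of the antisymmetric matrix $[S,T]$.

\begin{corollary}
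\label{co:extreme}
Let $\rho\in\mathcal P_N$ be minimal.

(i) Every state $\sigma$ with $\sigma^{T_A},\sigma^{T_B}\geq0$ and $\cR(\sigma)\subset\cR(\rho)$ is proportional to $\rho$. In particular, if $\rho$ is PPT, it spans an extreme ray of the cone of PPT states.

(ii) The state $\rho$ is separable across $A|BC$ and $B|AC$. For $N\geq3$, it is entangled across $AB|C$.
\end{corollary}
\begin{proof}
(i) Let $\rho=\rho(S,T)$ and write $\rho+\sigma=\Phi^\dagger M\Phi$ with $M>0$. By Lemma~\ref{le:qubit}(ii), $M^{1/2}SM^{-1/2}$ is normal. Its eigenspaces $M^{1/2}E_i$ are mutually orthogonal, so $M$ commutes with $S$. Likewise $M$ commutes with $T$, and it is a scalar by Lemma~\ref{le:symmetric}(i).

(ii) The first claim is part of Lemma~\ref{le:qubit}(ii). Suppose $\rho=\sum_k\varphi_k\varphi_k^\dagger\otimes c_kc_k^\dagger$ with nonzero vectors $\varphi_k$ on $AB$ and $c_k$ on $C$. Each $\varphi_k$ is entangled because $\cR(\rho)$ is a CES. Thus $\bbC^2\otimes c_k\subset\cR(\rho_{AC})$ for all $k$. The $c_k$ span $\bbC^N$, so $2N=\rank\rho_{AC}=N+2$ and $N=2$.
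\end{proof}

\subsection{Characterization of the PPT entangled states}
\label{sec:three}

The next lemma extracts the constraint imposed by the third cut. Its idea is to apply Theorem~\ref{th:two cuts} to $\rho^{T_A}$ and compare the two pairs.

\begin{lemma}
\label{le:third cut}
Let $(S,T)$ be admissible. Suppose that $\rho=\rho(S,T)$ is PPT and that $S$ is not concyclic. Then

(i) $S$ has exactly four distinct eigenvalues;

(ii) if $N=2$, then $I_\rho=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:qubit}(ii), $\rho'=\rho^{T_A}$ equals $\Phi'^\dagger\Phi'$ with $\Phi'=(V,TV,S^\dagger V,S^\dagger TV)$. It has rank $N+2$ and reduced state $\rho_C$. The $A|BC$ product vectors in $\cR(\rho')$ have the same $BC$ factors as those in $\cR(\rho)$, so $\cR(\rho')$ is a CES. Also $\rho'^{T_A}=\rho\geq0$ and $\rho'^{T_B}=(\rho^{T_C})^T\geq0$. Hence $\rho'$ is a minimal state in $\mathcal P_N$.

Choose the basis of $B$ so that $\Phi^B_0$ and $\Phi'^B_0$ are both onto. This only replaces $T$ with a M\"obius image. The proof of Theorem~\ref{th:two cuts}(i) now gives an admissible pair $(S^\dagger,T')$ with
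\begin{equation}
\label{eq:companion}
\ker[S^\dagger,T']=X,\quad T'|_X=T|_X.
\end{equation}
The two pairs have the same $E_i$ and $X$, so we can use the same $f_i$ and $X_0$ for both. Let $K'$ and $\omega_i'$ belong to the second pair. By \eqref{eq:companion}, the left side of \eqref{eq:intrinsic} is the same for both pairs. Since $\omega_i\neq0$, there are numbers $\lambda_i$ of modulus one with
\begin{equation}
\label{eq:lambda}
Kf_i=\lambda_iK'f_i,\quad\omega_i'=\lambda_i\omega_i.
\end{equation}
Applying Lemma~\ref{le:relations} to both pairs gives
\begin{equation}
\label{eq:quadratics}
\{(\lambda_kp(\bar s_k))_k:\deg p\leq2\}=\{(p(s_k))_k:\deg p\leq2\}.
\end{equation}

Suppose $n\geq5$, and take distinct indices $h,i,j$. Comparing the vectors in \eqref{eq:quadratics} that vanish at $h,i$, and those that vanish at $h,j$, we get nonzero constants $\gamma,\gamma'$ such that for all $k$,
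\begin{align*}
\lambda_k(\bar s_k-\bar s_h)(\bar s_k-\bar s_i)&=\gamma(s_k-s_h)(s_k-s_i),\\
\lambda_k(\bar s_k-\bar s_h)(\bar s_k-\bar s_j)&=\gamma'(s_k-s_h)(s_k-s_j).
\end{align*}
Therefore
\[
\frac{\bar s_k-\bar s_i}{\bar s_k-\bar s_j}=\frac\gamma{\gamma'}\cdot\frac{s_k-s_i}{s_k-s_j},\quad k\notin\{h,i,j\}.
\]
Dividing these equations for two indices $k,l$ shows that the cross-ratio of $s_i,s_j,s_k,s_l$ is real. Since $n\geq5$, an index $h$ is available for every quadruple. So $S$ is concyclic, contrary to the assumption. This proves (i). Part (ii) is proved in Appendix~\ref{app:exception}.
\end{proof}

We can now state the main result.

\begin{theorem}
\label{th:main}
Let $\rho$ be a PPT state of rank $N+2$ on $\bbC^2\otimes\bbC^2\otimes\bbC^N$ such that $\rank\rho_C=N$ and $\cR(\rho)$ is a CES. Then exactly one of the following holds.

(i) $\rho$ is SLOCC-equivalent to $\rho(S,T)$ for a standard pair \eqref{eq:standard}.

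(ii) $N=2$, and $\rho$ is SLOCC-equivalent to $\rho_{\rm II}(t)$ with $t\notin\bbR$.

\noindent Conversely, every state in (i) or (ii) satisfies these hypotheses. For a standard pair and a real $V$, the state $\rho(S,T)$ is real and equals each of its partial transposes.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:two cuts}, we may take $\rho=\rho(S,T)$ with $(S,T)$ admissible.

Suppose first that $S$ is not concyclic. By Lemma~\ref{le:third cut}(i), it has exactly four distinct eigenvalues. If $T$ were concyclic, we could make it Hermitian by Theorem~\ref{th:two cuts}(ii) and contradict Lemma~\ref{le:four}(i). So $T$ is not concyclic either. Lemma~\ref{le:third cut}(i), with $A$ and $B$ exchanged, shows that $T$ also has exactly four distinct eigenvalues. By Lemma~\ref{le:four}(ii), the eigenvalues of $S$ are simple, and so $N+2=4$. Lemma~\ref{le:third cut}(ii) and Theorem~\ref{th:CC} show that $\rho$ is SLOCC-equivalent to some $\rho_{\rm II}(t)$.

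The number $t$ is a cross-ratio of the qubit factors of the four $A|BC$ product vectors in the range. These factors are $(1,\bar s_i)^T$ for $\rho$, so $t\notin\bbR$. Thus (ii) holds. For a standard pair all such cross-ratios are real, so (i) and (ii) exclude each other. If $T$ is not concyclic, the same argument with $A$ and $B$ exchanged shows that $S$ is not concyclic.

It remains to treat the case where both operators are concyclic. By Theorem~\ref{th:two cuts}(ii), we may assume that both are Hermitian. They then commute with $K$, so they are real symmetric in an orthonormal basis fixed by $K$. The commutator is real antisymmetric of rank two, so $J$, the $f_i$ and the $u_i$ can be chosen real. By Lemma~\ref{le:eigenspaces}, the off-diagonal blocks $P_iTP_j$ are those in \eqref{eq:standard}.

Let $Z\subset E_i$ be the orthogonal complement of the cyclic subspace generated by $f_i$ under $P_iTP_i$. It is invariant under $P_iTP_i$ and lies in $E_i\cap X$, on which $T=P_iTP_i$. So $Z$ is invariant under $S$ and $T$, and $Z=0$. Gram--Schmidt orthonormalization of $f_i,\,P_iTf_i,\,(P_iT)^2f_i,\dots$ now turns $P_iTP_i$ into a Jacobi matrix. Condition \eqref{eq:rank4} follows from admissibility. Hence (i) holds.

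For the converse, let $(S,T)$ be standard and $V$ real. The state $\rho=\rho(S,T)$ is minimal by Theorem~\ref{th:two cuts}(i), and it is real. Lemma~\ref{le:qubit}(ii) gives $\rho^{T_A}=\rho^{T_B}=\rho$, so $\rho^{T_C}=(\rho^{T_AT_B})^T=\rho$. The states in (ii) are covered by Theorem~\ref{th:CC}.
\end{proof}

The third PPT condition is not automatic. At the end of Appendix~\ref{app:exception} we show that the states of Example~\ref{ex:two cuts} violate it whenever $p\neq0$.

\subsection{SLOCC equivalence classes}
\label{sec:classes}

The classes in case (ii) of Theorem~\ref{th:main} are given by Theorem~\ref{th:CC}. We now treat case (i). The proof above turns any admissible Hermitian pair into a unitarily equivalent standard pair, which we call its standard form. A \emph{sign change} of a standard pair is conjugation by $\bigoplus_i(\pm I_{\mu_i})$.

Call a Hermitian operator \emph{reduced} if its smallest, second smallest and largest distinct eigenvalues are $0$, $1$ and $2$. Let $S$ be Hermitian with $n\geq4$ distinct eigenvalues. A real M\"obius map $m$ makes $m(S)$ reduced exactly when $m^{-1}(2),m^{-1}(0),m^{-1}(1)$ are consecutive eigenvalues on the circle $\bbR\cup\{\infty\}$, in either direction. So there are $2n$ such maps.

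For an admissible Hermitian pair whose members have $n$ and $n'$ distinct eigenvalues, let $\mathcal I(S,T)$ be the set of standard forms of the $4nn'$ reduced pairs $(m_1(S),m_2(T))$, taken up to sign changes.

\begin{theorem}
\label{th:classes}
(i) Two standard pairs are unitarily equivalent if and only if they differ by a sign change.

(ii) For admissible Hermitian pairs, $\rho(S,T)$ and $\rho(\tilde S,\tilde T)$ are SLOCC-equivalent if and only if $\mathcal I(S,T)=\mathcal I(\tilde S,\tilde T)$.

(iii) The reduced standard pairs of order $N+2$ form a semialgebraic set of dimension $4N-1$. Each SLOCC class in case (i) of Theorem~\ref{th:main} is represented by at least one and at most finitely many of them.
\end{theorem}
\begin{proof}
(i) Let a unitary $U$ carry one standard pair to another. The two matrices $S$ coincide, and $U$ preserves each $E_i$ and each subspace $E_i\cap X=E_i\cap f_i^\perp$. So $Uf_i=\eta_if_i$ with $|\eta_i|=1$. In a Jacobi block, the basis is obtained from $f_i$ by Gram--Schmidt orthonormalization, so $U=\bigoplus_i\eta_iI_{\mu_i}$. Both matrices $T$ are real, so $\eta_i/\eta_j=\pm1$ whenever $\det(u_i,u_j)\neq0$. These pairs of indices form a connected graph, because the $u_i$ are nonzero and not all parallel. Hence $U$ is a sign change times a phase. The converse is clear.

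(ii) A M\"obius map sending three real numbers to real numbers can be taken real. By Theorem~\ref{th:two cuts}(ii), the two states are therefore equivalent exactly when \eqref{eq:equivalence} holds with real $m_1,m_2$. In that case the two pairs have the same reduced pairs up to unitary equivalence, and (i) gives equality of the two sets. Conversely, one common element yields \eqref{eq:equivalence}.

(iii) The second claim follows from (ii). For the dimension, put $r=N+2$ and fix the block sizes in \eqref{eq:standard}. The $s_i$ give $n$ parameters and the $L_i$ give $2r-n$. The $u_i$ give $2n-3$, because $J^T\epsilon J$ determines $J$ exactly up to $SL(2,\bbR)$. The total is $2r+2n-3\leq4r-3$. The conditions \eqref{eq:rank4} are open, and for $n=r$ they are met by \eqref{eq:explicit}. So the standard pairs form a semialgebraic set of dimension $4r-3$.

Now consider triples consisting of a reduced standard pair $(S,T)$ and real M\"obius maps $m_1,m_2$ without poles on the respective spectra. Associate with such a triple the standard forms of $(m_1(S),m_2(T))$. This correspondence is semialgebraic. Each triple gives finitely many standard pairs by (i), and each standard pair arises from a finite nonempty set of triples. The two maps contribute six parameters, so the reduced standard pairs have dimension $4r-9=4N-1$.
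\end{proof}

For $N=2$, this is the dimension seven found in Refs.~\cite{GIM,QianZhang}.

These results give a finite procedure for a state of rank $N+2$ with $\rank\rho_C=N$. Factor $\rho=\Phi^\dagger\Phi$, choose bases of the qubits in which both slices are onto, and solve $\Phi^A_1=S\Phi_0^A$ and $\Phi_1^B=T\Phi_0^B$. The state lies in $\mathcal P_N$ exactly when this is possible and the pair is admissible. If both operators are concyclic, the state is a PPTES; make them Hermitian and compute $\mathcal I(S,T)$ to find its class. Otherwise the state fails to be PPT, unless $N=2$ and it is equivalent to $\rho_{\rm II}(t)$ with $t$ a cross-ratio of the $\bar s_i$.

\section{Conclusion}
\label{sec:con}

We showed that $N+2$ is the least rank of a $2\times2\times N$ PPT state with completely entangled range and local rank $N$, and we classified the states of this rank for all $N\geq2$. Apart from the type-II three-qubit states with nonreal parameter, all of them have a real normal form fixed by every partial transpose. They are extreme PPT states, and their classes depend on $4N-1$ real parameters. For $N\geq3$ they are separable across two cuts and bound entangled across the third.

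It remains open for which $N\geq3$ there are admissible pairs that are not concyclic, that is, whether two PPT conditions can fail to imply the third in those dimensions. The classification at rank $N+3$, which includes three-qubit states of rank five, is also open.

\appendix

\section{Proof of Lemma \ref{le:symmetric}}
\label{app:symmetric}
\begin{proof}
(i) The orthogonal complement of a common invariant subspace of normal operators is also invariant. If both subspaces were nonzero, the commutator would have rank at most one on one of them. Theorem~\ref{th:Laffey} would then give a common eigenvector. The last claim is Schur's lemma.

(ii) Write $[S,T]=YZ$ with $Y:\bbC^2\to\cH$ injective and $Z:\cH\to\bbC^2$ surjective. For a word $w$ in $S,T$, let $\tilde w$ be the reversed word and let $m(w)=ZwY$. For $2\times2$ matrices, the adjugate $\adj M=(\Tr M)I-M$ is linear and reverses products. We claim that
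\begin{equation}
\label{eq:reversal}
\delta(w):=m(\tilde w)+\adj m(w)=0.
\end{equation}
For the empty word, $\delta=\Tr(ZY)I=0$. Assume the claim for all words shorter than $w$. If $w=uSTv$ and $w'=uTSv$, then
\[
m(w)-m(w')=m(u)m(v),\quad m(\tilde w)-m(\tilde w')=-m(\tilde v)m(\tilde u)=-\adj\big(m(u)m(v)\big).
\]
So $\delta(w)=\delta(w')$. Hence $\delta$ is constant on the set of words with $p$ letters $S$ and $q$ letters $T$, where $p+q$ is the length of $w$. This set is closed under reversal, so the sum of $\delta$ over it is $\big(\sum\Tr m(w)\big)I$. The scalar here is the coefficient of $x^py^q$ in
\[
\Tr\big((xS+yT)^{p+q}[S,T]\big).
\]
This polynomial vanishes because $x[S,T]=[xS+yT,T]$. This proves \eqref{eq:reversal}.

By (i), the vectors $uY\xi$, with $u$ a word and $\xi\in\bbC^2$, span $\cH$. Using $\det(\xi,M\eta)=\det((\adj M)\xi,\eta)$ and \eqref{eq:reversal}, we define
\[
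g(uY\xi,vY\eta):=\det(\xi,Z\tilde u\,vY\eta)=\det(\eta,Z\tilde v\,uY\xi).
\]
The first expression is linear in the vector $vY\eta$, and the second is linear in $uY\xi$. So $g$ is a well-defined symmetric bilinear form, and $S,T$ are $g$-symmetric. It is nonzero because $g(Y\xi,y)=\det(\xi,Zy)$. Its radical is invariant under $S$ and $T$, so it is nondegenerate.

Define an antilinear bijection $K$ by $g(x,y)=\langle Kx,y\rangle$. Then $KS=S^\dagger K$. By normality, $S^\dagger$ is a polynomial in $S$, so it is also $g$-symmetric and $KS^\dagger=SK$. The same holds for $T$. Thus $K^2$ commutes with $S$ and $T$ and is a scalar $\kappa$. Moreover,
\[
\bar\kappa\|x\|^2=g(Kx,x)=g(x,Kx)=\|Kx\|^2.
\]
Hence $\kappa>0$, and $\kappa^{-1/2}K$ is the required conjugation.
\end{proof}

\section{Proof of Lemma \ref{le:relations}}
\label{app:relations}
\begin{proof}
We use an elementary form of the splitting of vector bundles on the projective line. Let $\pi(a)=\prod_i(a-s_i)$. Let $\mathcal M$ be the set of $\bbC^2$-valued rational functions of $a$ whose finite poles are at most simple, lie at the $s_i$, and have residues in $\bbC u_i$. Since $\bbC[a]^2\subset\mathcal M\subset\pi^{-1}\bbC[a]^2$, it is a free $\bbC[a]$-module of rank two.

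Let $\deg$ denote the order of growth at infinity, and choose a basis $v_1,v_2$ minimizing $\deg v_1+\deg v_2$. Their leading coefficients are independent, since otherwise one of the degrees could be lowered. Consequently,
\begin{equation}
\label{eq:degree}
\deg(p_1v_1+p_2v_2)=\max_k(\deg p_k+\deg v_k),\quad\deg\det(v_1,v_2)=\deg v_1+\deg v_2.
\end{equation}
The determinant of two elements of $\mathcal M$ has at most simple poles, because their residues are parallel. Each $1/(a-s_i)$ is such a determinant. So the determinants generate $\pi^{-1}\bbC[a]$, and after scaling $\det(v_1,v_2)=1/\pi$. The integers $d_k=-2-\deg v_k$ therefore satisfy $d_1+d_2=n-4$.

For $x\in\bbC^n$, put $v_x(a)=\sum_ix_iu_i/(a-s_i)$. The elements of $\mathcal M$ of degree at most $-2$ are the $v_x$ with $x\in X_0$. Those of degree at most $-3$ satisfy the further condition $\sum_ix_is_iu_i=0$. By Lemma~\ref{le:eigenspaces}, they form a space of dimension $n-4$. By \eqref{eq:degree}, this dimension is also $\max\{d_1,0\}+\max\{d_2,0\}$. Thus $d_1,d_2\geq0$, and
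\[
\{v_x:x\in X_0\}=\{p_1v_1+p_2v_2:\deg p_k\leq d_k\}.
\]
It follows that the functions $\det(v_x,v_y)$ with $x,y\in X_0$ span $\{q/\pi:\deg q\leq n-4\}$.

By \eqref{eq:omega}, the residue of $\det(v_x,v_y)$ at $s_i$ is $\omega_i(x,y)$. So the vectors $(\omega_i(x,y))_i$ span the $(n-3)$-dimensional space
\[
\{(q(s_i)/\pi'(s_i))_i:\deg q\leq n-4\}.
\]
If $\deg p\leq2$, the residues of $pq/\pi$ sum to zero. The three-dimensional space of vectors $(p(s_i))_i$ is therefore the full annihilator. A nonzero vector in it has at most two zero entries, so no $\omega_i$ vanishes. For $n=4$, the polynomial $q$ is constant, which gives the last claim.
\end{proof}

\section{Proof of Lemma \ref{le:four}}
\label{app:four}
\begin{proof}
(i) Choose $e_i\in E_i\setminus X$ with $Ke_i=e_i$, and put $y_i=Je_i$. These are nonzero multiples of the $u_i$. Since $T$ commutes with $K$, the numbers $c_{ij}=g(e_i,Te_j)=c_{ji}$ are real. By \eqref{eq:blocks}, $\det(y_i,y_j)=(s_i-s_j)c_{ij}$. Put
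\[
w_1=s_1s_2+s_3s_4,\quad w_2=s_1s_3+s_2s_4,\quad w_3=s_1s_4+s_2s_3,
\]
and
\begin{equation}
\label{eq:p}
\begin{aligned}
p_1&=(s_1-s_2)(s_3-s_4)=w_2-w_3,&q_1&=c_{12}c_{34},\\
p_2&=(s_1-s_3)(s_4-s_2)=w_3-w_1,&q_2&=c_{13}c_{24},\\
p_3&=(s_1-s_4)(s_2-s_3)=w_1-w_2,&q_3&=c_{14}c_{23}.
\end{aligned}
\end{equation}
The Pl\"ucker relation for $y_1,\dots,y_4$ reads $\sum_kp_kq_k=0$.

Suppose that $S$ is not concyclic, so that $p_1/p_2\notin\bbR$. Then the real linear relations among the $p_k$ are the multiples of $p_1+p_2+p_3=0$. Hence $q_1=q_2=q_3$. By Laplace expansion, the determinant of the four vectors $(y_i,s_iy_i)$ is
\[
\sum_kp_kq_kw_k=q_1\sum_kp_kw_k=0.
\]
This contradicts Lemma~\ref{le:eigenspaces}.

(ii) Let $E=E_i$ have dimension at least two, and write $s=s_i$. It contains no nonzero $T$-invariant subspace. We first show that every $T$-invariant subspace $Z$ with $Z\cap E\neq0$ satisfies
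\begin{equation}
\label{eq:codim}
\dim(Z\cap E)\leq\dim Z-2.
\end{equation}
Otherwise $Z\cap E$ has codimension exactly one in $Z$. Let $\nu$ span its orthogonal complement in $Z$. The orthogonal projection $\Pi$ onto $Z$ commutes with $T$. Since $\cR(S-s)=E^\perp$, the range of $\Pi(S-s)$ lies in $\bbC\nu$. For $y\in X$,
\[
\Pi(S-s)Ty=T\,\Pi(S-s)y.
\]
If $\Pi(S-s)$ vanishes on $X$, it vanishes on $X+TX=\cH$, which gives $Z\subset E$. If not, the displayed equation shows that $\nu$ is an eigenvector of $T$, and by normality $Z\cap E$ is $T$-invariant. Both cases are impossible, so \eqref{eq:codim} holds.

Now take any nonzero $x\in E\cap X$, and let $Z=\bbC[T]x$. Then $\dim Z\leq4$, and $x,Tx$ are independent vectors of $Z\cap E$. By \eqref{eq:codim}, $\dim Z=4$ and $\dim(Z\cap E)=2$. If $\dim E\geq3$, we could choose $x$ with $Tx\in E\cap X$ as well. Then $x,Tx,T^2x$ would be three independent vectors of $Z\cap E$. So $E=\operatorname{span}\{x,Tx\}$.

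Since $KE=E$, there are numbers $a,b,c,d$ with $ad\neq bc$ such that
\[
Kx=(a+bT)x,\quad T^\dagger(a+bT)x=KTx=(c+dT)x.
\]
Because $\dim Z=4$, the vector $x$ has a nonzero component in each eigenspace of $T$. So all four eigenvalues satisfy $\bar\tau_j(a+b\tau_j)=c+d\tau_j$. One M\"obius map thus sends every $\tau_j$ to $\bar\tau_j$, and their cross-ratio is real.
\end{proof}

\section{Proof of Lemma \ref{le:third cut}(ii)}
\label{app:exception}
\begin{proof}
We keep the notation of the proof of part (i). Here $\dim\cH=n=4$, and we choose the basis $f_1,\dots,f_4$ with $Kf_i=f_i$. Then $g(x,y)=x^Ty$. By \eqref{eq:lambda}, the form of the pair $(S^\dagger,T')$ is $x^T\Lambda y$ with $\Lambda=\diag(\lambda_i)$.

Let $b$ lie outside the spectra of $T$ and $T'$. The matrices
\[
[S,(T-b)^{-1}]\quad\text{and}\quad\Lambda[S^\dagger,(T'-b)^{-1}]
\]
are antisymmetric. Since $[S,(T-b)^{-1}]=-(T-b)^{-1}[S,T](T-b)^{-1}$, and similarly for the second pair, \eqref{eq:companion} shows that both have the two-dimensional kernel $(T-b)X$. So they are proportional. These resolvents span the algebras $\bbC[T]$ and $\bbC[T']$, and hence
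\begin{equation}
\label{eq:L}
\cL:=\{[S,F]:F\in\bbC[T]\}=\{\Lambda[S^\dagger,F]:F\in\bbC[T']\}.
\end{equation}

Both algebras are closed under $F\mapsto F^\dagger$. Put $e_{ij}=e_{ji}=(s_i-s_j)/(\bar s_i-\bar s_j)$ for $i\neq j$. Taking adjoints of $F$ in the two descriptions \eqref{eq:L} shows that $\cL$ is invariant under the antilinear maps
\[
M_{ij}\mapsto e_{ij}\overline{M_{ij}}\quad\text{and}\quad M_{ij}\mapsto\frac{\lambda_i\lambda_j}{e_{ij}}\overline{M_{ij}}.
\]
Their composition multiplies $M_{ij}$ by $e_{ij}^2/(\lambda_i\lambda_j)$. As $\dim X_0=2$, all alternating forms on $X_0$ are proportional. Lemma~\ref{le:relations} and \eqref{eq:lambda} therefore give $\lambda_i=\gamma\prod_{j\neq i}e_{ij}$ for a constant $\gamma$. For $\{i,j,k,l\}=\{1,2,3,4\}$, we obtain
\[
\frac{e_{ij}^2}{\lambda_i\lambda_j}=\frac{e_{ij}e_{kl}}{\gamma^2\prod_{h<h'}e_{hh'}}.
\]
The three values of $e_{ij}e_{kl}$ are $p_m/\bar p_m$, with $p_m$ as in \eqref{eq:p}. They are distinct because $S$ is not concyclic. So $\cL$ is invariant under the projections onto the three pairs of entries $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$. Consequently,
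\begin{equation}
\label{eq:Klein}
D\cL D=\cL\quad\text{for every }D=\diag(d_1,\dots,d_4)\text{ with two entries }1\text{ and two entries }-1.
\end{equation}

The slice $\Psi=\Phi_0^A=(V,TV)$ is now invertible, and $(T-b)X=\Psi(\beta\otimes\bbC^2)$ with $\beta=(-b,1)^T$. An antisymmetric matrix with kernel $\beta\otimes\bbC^2$ is a multiple of $\ell\ell^T\otimes\epsilon$, where $\ell^T\beta=0$. Therefore
\[
\Psi^T\cL\Psi=\{Q\otimes\epsilon:Q=Q^T\}.
\]
The kernels of the rank-two elements of $\cL$ are thus exactly the planes $\Psi(\beta\otimes\bbC^2)$. By \eqref{eq:Klein}, $W=\Psi^{-1}D\Psi$ permutes the planes $\beta\otimes\bbC^2$, so it maps product vectors to product vectors.

Product vectors are the zeros of the quadratic form with matrix $\Omega=\epsilon\otimes\epsilon$. Hence $W$ preserves this form up to a scalar. So does $W^\dagger$, because $\Omega$ is real and $\Omega^2=I$. The vectors $\psi_i=\Psi^\dagger f_i$ satisfy $W^\dagger\psi_i=d_i\psi_i$, and thus
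\[
d_id_j\,\psi_i^T\Omega\psi_j=c\,\psi_i^T\Omega\psi_j
\]
for a constant $c$ depending only on $D$. By Lemma~\ref{le:qubit}(ii), $\rho=\sum_i\xi_i\xi_i^\dagger$ with $\xi_i=(1,\bar s_i)^T\otimes\psi_i$. Each $\psi_i$ is entangled, so $\psi_i^T\Omega\psi_i\neq0$ and $c=1$. For $i\neq j$, choose $D$ with $d_i\neq d_j$ to get $\psi_i^T\Omega\psi_j=0$. The terms with $i=j$ in \eqref{eq:Lorentz} vanish because $\epsilon^{\otimes3}$ is antisymmetric. Hence $I_\rho=0$.
\end{proof}

Finally, consider Example~\ref{ex:two cuts}. The space $\cL$ does not change when $T$ is replaced with a M\"obius image, and here it is spanned by
\[
\sigma_y\otimes I,\quad I\otimes\sigma_y,\quad M=\sigma_y\otimes\sigma_x+z(\sigma_x+p\sigma_z)\otimes\sigma_y.
\]
For $D=\sigma_z\otimes I$, we have $M+DMD=2zp\,\sigma_z\otimes\sigma_y$, which is not in $\cL$ if $p\neq0$. So \eqref{eq:Klein} fails, and these three-qubit states are PPT across exactly two cuts.

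\end{document}
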